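\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{Euler characteristics, half-open annuli and critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial function with finitely many stratified critical points on a complex algebraic set $X \subset \mathbb{C}^n$. A theorem of Dutertre and Grulha writes $\chi(X)$ as a sum of three terms, which come from the generic fibre of $f$, from a Morsefication of $f$ and from infinity. We give a short proof by cutting $X$ into three parts whose Euler characteristics are these three terms.
\end{abstract}

\maketitle

\section{Introduction}

For a polynomial function on $\mathbb{C}^n$ with isolated critical points, the Euler characteristic of the generic fibre is determined by the total Milnor number and by a correction coming from infinity. Formulas of this type are due to Suzuki \cite{Suzuki} and to H\`a and L\^e \cite{HaLe} in two variables. In more variables, under conditions at infinity, they were obtained by Broughton \cite{Bro} and by Siersma and Tib\u{a}r \cite{SiersmaTibar}, among others. On a singular set $X$, each critical point has to be weighted by means of the complex link of its stratum. The case of a generic linear function, where nothing happens at infinity, was treated by Sch\"urmann and Tib\u{a}r in \cite{ST} with the stratified Morse theory of Goresky and MacPherson \cite{GMP}.

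In \cite[Theorem 5.2]{DG}, Dutertre and Grulha considered an arbitrary algebraic set $X$, with strata $V_i$ of dimension $d_i$, and an arbitrary polynomial function $f : X \to \mathbb{C}$ with finitely many stratified critical points. They proved that
$$\chi(X)-\chi(f^{-1}(c)) = \sum_{i} (-1)^{d_i} n_i \big(1-\chi(\mathcal{L}_{V_i}^X)\big) -\lambda_f^{X,\infty}.$$
Here $c$ is a generic value, $n_i$ counts Morse points of a Morsefication on $V_i$, $\mathcal{L}_{V_i}^X$ is the complex link, and $\lambda_f^{X,\infty}$ measures the part of the fibres that escapes to infinity. Their proof applies Fubini's theorem to the function that sends a point to the Euler characteristic of its Milnor fibre. They evaluate the integral of this function on each fibre by removing Milnor balls and comparing with a nearby fibre. They then convert Milnor fibres into Morse points by a theorem of Massey \cite[Theorem 3.2]{Massey}. The exceptional values are controlled through $t$-regularity at infinity. The local formula taken from \cite{Massey} also follows from Brieskorn's deformation principle \cite{Bri}, in the singular form developed by L\^e, Siersma \cite{Si} and Tib\u{a}r \cite{Ti}. Maxim and Tib\u{a}r give a short account in \cite[Section 2.2]{MT}: the Milnor fibre of $f$ is identified with a fibre of the deformed function, whose homology is then decomposed using the Milnor fibres of the Morse points.

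In this note we obtain the formula directly, from one partition of $X$. We place each exceptional value of $f$ in a small half-open annulus. Such an annulus has Euler characteristic with compact support equal to zero, so the part of $X$ that does not lie over the annuli contributes $\chi(f^{-1}(c))$. We cut what lies over each annulus by a large sphere. The outer parts contribute $-\lambda_f^{X,\infty}$, almost by definition. Each inner part is the region between two levels of a function $\vert f-b \vert^2$. This function can be made Morse without moving the two levels, and so the inner parts contribute the sum over the Morse points.

Thus we need neither the Milnor fibres of $f$ nor any formula for them, we never compare a fibre of $f$ with a fibre of its deformation, and $t$-regularity does not appear. We use the basic properties of the Euler characteristic, Thom's isotopy lemma, and the description in \cite{GMP} of the passage through a non-degenerate critical point, on which the local formula above also rests. Euler calculus along $f$ is already the starting point of \cite{DG}. Localizing near the exceptional values is classical \cite{Bro,SiersmaTibar}, and so is Morse theory for the modulus of a holomorphic function \cite{Milnor,Si}. Our contribution is the partition, which removes the intermediate steps.

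In Section 2 we state the standard results that we use. In Section 3 we define the numbers at infinity and prove two lemmas on the fibres of $f$. In Section 4 we prove the formula (Theorem \ref{Main}) and deduce its version for any fibre and any constructible function (Corollary \ref{AnyFibre}).

\section{Prerequisites on stratified sets}

Throughout the paper, $X \subset \mathbb{C}^n$ is a reduced algebraic set, not necessarily equidimensional. We fix a complex algebraic Whitney stratification $\mathcal{V}=\{V_1,\ldots,V_t\}$ of $X$ with connected strata. We put $d_i=\dim_{\mathbb{C}} V_i$ and write $V(x)$ for the stratum through $x$. In \cite{DG} the strata of top dimension are merged into one. This changes nothing in the formula, since all their complex links are empty.

\subsection{Stratified submersions}
Let $Z \subset \mathbb{C}^n$ be a locally closed Whitney stratified set and let $g$ be a smooth map from a neighbourhood of $Z$ to a manifold $M$. A point of $Z$ is {\em critical} for $g$ if the restriction of $g$ to its stratum is not a submersion there. We will use the following facts.

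\begin{enumerate}
\item[(S1)] The critical points of $g$ form a closed subset of $Z$. If a compact subset of $Z$ contains none of them, then it contains no critical point of any map sufficiently $C^1$-close to $g$. Both statements are immediate from Whitney's condition (a).
\item[(S2)] If $g : Z \to M$ is proper and has no critical point, then it is a locally trivial fibration, with trivializations that preserve the strata. This is Thom's first isotopy lemma \cite[Part I, 1.5]{GMP}.
\item[(S3)] A polynomial function $X \to \mathbb{C}$ is a locally trivial fibration over the complement of a finite set \cite[Corollaire 5.1]{Verdier}. This follows from the isotopy lemma applied to the closure of the graph in $\mathbb{P}^n \times \mathbb{C}$.
\end{enumerate}

\subsection{Morse points and complex links}
A {\em degenerate tangent plane} at $x \in X$ is a limit of tangent spaces $T_{x_k}V_i$, where $V_i \neq V(x)$ and the points $x_k \in V_i$ tend to $x$. It is a complex subspace of $\mathbb{C}^n$. A real or complex function is {\em general} at a critical point $x$ if its differential at $x$ vanishes on no degenerate tangent plane. If in addition its restriction to $V(x)$ has a non-degenerate Hessian at $x$, then $x$ is a {\em stratified Morse point}. A function is {\em general with respect to} $\mathcal{V}$ if it is general at each of its critical points.

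Let $x \in V_i$, let $H$ be a complex affine subspace through $x$ complementary to $T_xV_i$, and let $l$ be a generic linear form. The {\em complex link} of $V_i$ is
$$\mathcal{L}_{V_i}^X = \{ z \in X \cap H \ \vert \ \Vert z-x \Vert \le r, \ l(z-x)=\delta \}, \qquad 0< \vert \delta \vert \ll r \ll 1.$$
Its topological type depends only on the stratum.

\begin{theorem}[\cite{GMP}]\label{SMT}
Let $Z \subset \mathbb{C}^n$ be a locally closed Whitney stratified set, let $\phi : \mathbb{C}^n \to \mathbb{R}$ be smooth, and write $Z_{\le u}=Z \cap \{\phi \le u\}$. Let $u<v$ be regular values of $\phi_{\vert Z}$ such that $Z_{\le w}$ is compact for some $w>v$. Suppose that, near each critical point $p$ with $u<\phi(p)<v$, the stratified sets $Z$ and $X$ coincide, and that $p$ is a stratified Morse point. If $\sigma(p)$ denotes the Morse index of $\phi_{\vert V(p)}$ at $p$, then
$$\chi(Z_{\le v},Z_{\le u})=\sum_p (-1)^{\sigma(p)} \big(1-\chi(\mathcal{L}^X_{V(p)})\big).$$
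\end{theorem}

This is the main theorem of stratified Morse theory read on Euler characteristics: up to homotopy, passing through $p$ attaches the product of the pairs $(D^{\sigma(p)},\partial D^{\sigma(p)})$ and $({\rm cone}\, \mathcal{L}^X_{V(p)},\mathcal{L}^X_{V(p)})$. See \cite[Part I, 3.2, 3.5, 3.7 and Part II, 2.4, 3.2]{GMP}. The critical values are taken distinct in \cite{GMP}. One reduces to that case by adding to $\phi$ a small function supported near the critical points and constant around each of them. By (S1), no new critical point appears.

\subsection{The Euler characteristic with compact support}
Every semi-algebraic set $Y$ has an Euler characteristic with compact support $\chi_c(Y)$. It is equal to $1$ for a point and for $\mathbb{C}$, and to $0$ for a half-open interval. For locally compact $Y$ it is computed by cohomology with compact support, so it is a topological invariant. We refer to \cite[Chapter 4]{vdD} for the first two properties below and to \cite[p.~141]{Fulton} for the algebraic case of the third.

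\begin{enumerate}
\item[(C1)] $\chi_c$ is additive on finite semi-algebraic partitions.
\item[(C2)] If every fibre of a semi-algebraic map $Y \to W$ has $\chi_c=k$, then $\chi_c(Y)=k\,\chi_c(W)$.
\item[(C3)] $\chi_c(Y)=\chi(Y)$ if $Y$ is compact or is a complex algebraic set.
\end{enumerate}

\section{Behaviour of the fibres at infinity}

Let $F : \mathbb{C}^n \to \mathbb{C}$ be a polynomial such that $f=F_{\vert X}$ has a finite set $Q$ of critical points. We put $X_y=f^{-1}(y)$. By (S3), there are a finite set $\Sigma_0 \supset f(Q)$ and an integer $e$ such that
$$\chi(X_y)=e \quad \hbox{for all } y \in \mathbb{C} \setminus \Sigma_0.$$
Let $\rho$ be the Euclidean norm. We denote by $B_R$, $\mathring{B}_R$, $S_R$ and $E_R$ the subsets of $\mathbb{C}^n$ where $\rho \le R$, $\rho<R$, $\rho=R$ and $\rho \ge R$ respectively. The notions of this section are those of \cite[Sections 3 and 4]{DG}. The two lemmas are standard isotopy arguments, versions of which appear there as well.

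\begin{definition}
{\rm A radius $R>0$ is {\em admissible} for $a \in \mathbb{C}$ if the map $(f,\rho)$, with values in $\mathbb{C} \times \mathbb{R}$, has no critical point on $X$ lying in $X_a \cap E_R$.}
\end{definition}

In other words, $X_a \cap E_R$ contains no point of $Q$ and no critical point of $\rho_{\vert X_a}$. Every large radius is admissible for $a$, because $\rho^2$ has finitely many critical values on each semi-algebraic manifold $(X_a \cap V_i) \setminus Q$.

\begin{lemma}\label{Tube}
Let $R$ be admissible for $a$, let $D$ be a sufficiently small open disc centred at $a$, and let $T=f^{-1}(D) \cap B_R$. Then:
\begin{enumerate}
\item[(i)] $\chi_c(X_a \cap E_R)=0$;
\item[(ii)] the sets $V_i \cap \mathring{B}_R$ and $V_i \cap S_R$ induce a Whitney stratification of $T$, for which the critical set of $f : T \to D$ is $Q \cap X_a \subset \mathring{B}_R$;
\item[(iii)] $\chi_c(X_y \cap S_R)$ is constant for $y \in D$, and $\chi_c(X_y \cap E_R)$ is constant for $y \in D \setminus \{a\}$.
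\end{enumerate}
\end{lemma}

\begin{proof}
By (S1) and compactness, $(f,\rho)$ has no critical point in $f^{-1}(D) \cap \{R-\delta \le \rho \le R\}$ when $D$ and $\delta>0$ are small. We may also assume that $D \setminus \{a\}$ misses $\Sigma_0$.

By (S2), $\rho_{\vert X_a}$ is a trivial fibration over $(R-\delta,+\infty)$. So $X_a \cap E_R$ is homeomorphic to $(X_a \cap S_R) \times [R,+\infty)$, which gives (i). Along $f^{-1}(D)$, the sphere $S_R$ is transverse to each $V_i$ and $f$ is a submersion on $V_i \cap S_R$, which gives (ii). Finally we apply (S2) to the proper maps $f^{-1}(D) \cap S_R \to D$ and $T \setminus X_a \to D \setminus \{a\}$. Since $\chi_c(X_y \cap E_R)=e-\chi_c(X_y \cap \mathring{B}_R)$ for $y \in D \setminus \{a\}$, this gives (iii).
\end{proof}

\begin{definition}
{\rm For each $a \in \mathbb{C}$, choose an admissible radius $R_a$. We put
$$\lambda_{f,a}^{X,\infty}=\lim_{y \to a,\ y \neq a} \chi_c(X_y \cap E_{R_a}) \quad \hbox{and} \quad \lambda_f^{X,\infty}=\sum_{a \in \mathbb{C}} \lambda_{f,a}^{X,\infty}.$$}
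\end{definition}

The limit exists by Lemma \ref{Tube}. The proof of Theorem \ref{Main} will show that it does not depend on $R_a$ and that the sum has finitely many non-zero terms. One may write $\chi$ instead of $\chi_c$ in this definition. Indeed, for a closed semi-algebraic set, $\chi-\chi_c$ is the Euler characteristic of the link at infinity. It is therefore the same for $X_y \cap E_{R_a}$ as for $X_y$, where it vanishes by (C3).

\begin{definition}
{\rm The fibre $X_c$ is {\em stratified $\rho$-regular at infinity} if there is no sequence $(x_k)$ of critical points of $(f,\rho)$ on $X$ with $\rho(x_k) \to +\infty$ and $f(x_k) \to c$.}
\end{definition}

In \cite{DG}, the fibres of $f$ are required to be transverse to the spheres, on each stratum, near each point at infinity over $c$ of the closure of the graph of $f$ in $\mathbb{P}^n \times \mathbb{C}$. That condition implies the one above, since a sequence $(x_k,f(x_k))$ would accumulate at such a point.

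\begin{lemma}\label{Generic}
If $c \notin f(Q)$ and $X_c$ is stratified $\rho$-regular at infinity, then $\chi(X_c)=e$.
\end{lemma}

\begin{proof}
One radius $R$ is admissible for all $y$ in a small disc $D$ centred at $c$. By Lemma \ref{Tube} (i), $\chi(X_y)=\chi_c(X_y \cap \mathring{B}_R)$ for $y \in D$. By Lemma \ref{Tube} (ii) and (S2), this number is constant on $D$, and it equals $e$ on $D \setminus \Sigma_0$.
\end{proof}

\section{Euler characteristics and critical points}

We keep the setting of Section 3, and we first describe the points to be counted.

\begin{definition}
{\rm A {\em Morsefication} of $f$ is a family of functions $F_\tau$, holomorphic on a fixed open neighbourhood $\Omega$ of $Q$ in $\mathbb{C}^n$, with the following two properties. First, $F_\tau \to F$ locally uniformly as $\tau \to 0$. Second, for some compact neighbourhood $N \subset \Omega$ of $Q$ and all small $\tau \neq 0$, the critical points of $f_\tau={F_\tau}_{\vert X}$ in $N$ are stratified Morse points.}
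\end{definition}

An example is $F+\tau l$ with $l$ a generic linear form \cite[Theorem 2.2]{Le}. For small $\tau \neq 0$, let $n_i$ be the number of critical points of $f_\tau$ in $V_i \cap N$. By (S1) these points tend to $Q$ as $\tau \to 0$, so the choice of $N$ is irrelevant. We also put
$$\mu^T(f_{\vert V_i})=\sum_{q \in Q \cap V_i} \mu(f_{\vert V_i},q),$$
where $\mu$ is the Milnor number, equal to $1$ when $V_i$ is a point.

\begin{theorem}[\cite{DG}, Theorem 5.2]\label{Main}
Let $c$ be a regular value of $f$ whose fibre is stratified $\rho$-regular at infinity. Then
$$\chi(X)-\chi(f^{-1}(c)) = \sum_{i=1}^t (-1)^{d_i} n_i \big(1-\chi(\mathcal{L}_{V_i}^X)\big) -\lambda_f^{X,\infty}.$$
If $f$ is general with respect to $\mathcal{V}$, the same equality holds with $\mu^T(f_{\vert V_i})$ in place of $n_i$.
\end{theorem}

\begin{proof}
Let $\Sigma \subset \mathbb{C}$ be any finite set containing $\Sigma_0$. For $a \in \Sigma$, let $D_a$ and $T_a$ be given by Lemma \ref{Tube} for the radius $R_a$, the discs $D_a$ being pairwise disjoint. Choose $\epsilon>0$ such that all these discs have radius greater than $6\epsilon$, and put
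$$A_a=\{ y \in \mathbb{C} \ \vert \ \epsilon < \vert y-(a+2\epsilon) \vert \le 3\epsilon \} \subset D_a.$$
The point $a$ is an interior point of this annulus. Since $A_a$ is the product of a circle and a half-open interval, $\chi_c(A_a)=0$. The set $X$ is the disjoint union of
$$Y^{\rm gen}=f^{-1}\Big(\mathbb{C} \setminus \bigcup_{a \in \Sigma} A_a\Big), \quad Y_a^{\rm out}=f^{-1}(A_a) \setminus B_{R_a}, \quad Y_a^{\rm in}=f^{-1}(A_a) \cap B_{R_a},$$
where $a$ runs through $\Sigma$. We compute $\chi_c$ for each of these sets.

\smallskip
{\em The generic part.} The set $\mathbb{C} \setminus \bigcup_a A_a$ misses $\Sigma_0$ and has $\chi_c=1$. By (C2) and Lemma \ref{Generic},
\begin{equation}\label{gen}
\chi_c(Y^{\rm gen})=e=\chi(X_c).
\end{equation}

{\em The outer parts.} Let $k$ be the constant value of $\chi_c(X_y \cap S_{R_a})$ on $D_a$. By Lemma \ref{Tube}, the fibre of $Y_a^{\rm out} \to A_a$ has $\chi_c=-k$ over $a$, and $\chi_c=\lambda_{f,a}^{X,\infty}-k$ over every other point. Since $\chi_c(A_a \setminus \{a\})=-1$, we get
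\begin{equation}\label{out}
\chi_c(Y_a^{\rm out})=-k-(\lambda_{f,a}^{X,\infty}-k)=-\lambda_{f,a}^{X,\infty}.
\end{equation}

{\em The inner parts.} Fix $a \in \Sigma$ and write $b=a+2\epsilon$ and $T=T_a$. Take a smooth function $\theta : \mathbb{C}^n \to [0,1]$, equal to $1$ on an open neighbourhood $U_a$ of $Q \cap X_a$, with compact support
$$K \subset N \cap \mathring{B}_{R_a} \cap \{\epsilon < \vert F-b \vert < 3\epsilon\}.$$
If $Q \cap X_a$ is empty, we take $\theta=0$ and $U_a=\emptyset$. Consider the smooth function
$$\phi=\vert F+\theta\,(F_\tau-F)-b \vert^2.$$
It equals $\vert F-b \vert^2$ outside $K$, and it tends to $\vert F-b \vert^2$ in the $C^1$ sense as $\tau \to 0$. For small $\tau$ we thus have $\epsilon^2<\phi<9\epsilon^2$ on $K$, so the two functions have the same sublevel sets on $T$ at the levels $\epsilon^2$, $9\epsilon^2$ and $16\epsilon^2$. These sets are compact and semi-algebraic, and $Y_a^{\rm in}=T_{\le 9\epsilon^2} \setminus T_{\le \epsilon^2}$. Hence
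$$\chi_c(Y_a^{\rm in})=\chi(T_{\le 9\epsilon^2},T_{\le \epsilon^2}).$$

By Lemma \ref{Tube} (ii), the critical points of $\vert F-b \vert^2$ on $T \setminus X_b$ belong to $Q \cap X_a$. Applying (S1) to the compact set $(X \cap K) \setminus U_a$, we see that for small $\tau$ all the critical points of $\phi$ on $T \cap \{\phi>0\}$ lie in $U_a$. There $T$ coincides with $X$, and $\phi=\exp(2\,{\rm Re}\, h)$ for a local branch $h$ of $\log(F_\tau-b)$.

A complex linear form vanishes on a complex subspace if and only if its real part does. So the critical points of $\phi$ in $U_a$ are those of $f_\tau$, and $\phi$ is general at each of them. At such a point $p \in V_i$, the holomorphic Morse lemma gives coordinates on $V_i$ in which $h=h(p)+z_1^2+\cdots+z_{d_i}^2$. Therefore $\phi_{\vert V_i}$ is non-degenerate at $p$, of index $d_i$. Theorem \ref{SMT} now gives
\begin{equation}\label{in}
\chi_c(Y_a^{\rm in})=\sum_{i=1}^t (-1)^{d_i} n_{i,a} \big(1-\chi(\mathcal{L}_{V_i}^X)\big),
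\end{equation}
where $n_{i,a}$ is the number of critical points of $f_\tau$ in $V_i \cap U_a$.

\smallskip
{\em Conclusion.} The sets $U_a$ are disjoint and their union is a neighbourhood of $Q$ contained in $N$, so $\sum_a n_{i,a}=n_i$. Adding (\ref{gen}), (\ref{out}) and (\ref{in}), we obtain for all small $\tau \neq 0$
$$\chi(X)=\chi(X_c)-\sum_{a \in \Sigma} \lambda_{f,a}^{X,\infty}+\sum_{i=1}^t (-1)^{d_i} n_i \big(1-\chi(\mathcal{L}_{V_i}^X)\big).$$
Only the first sum involves $\Sigma$ and the radii $R_a$, and any two choices of these can be compared using the same small $\tau$. Adding a point to $\Sigma$ shows that $\lambda_{f,a}^{X,\infty}=0$ for $a \notin \Sigma_0$. Changing one radius shows that $\lambda_{f,a}^{X,\infty}$ does not depend on it. So the first sum is $\lambda_f^{X,\infty}$, and the formula is proved.

Suppose finally that $f$ is general. If critical points $p$ of $f_\tau$ on $V_i$ accumulated, as $\tau \to 0$, at some $q \in Q \setminus V_i$, then a limit of the spaces $T_pV_i$ would be a degenerate tangent plane at $q$ on which $dF(q)$ vanishes. This is excluded. So $n_i$ is the number of non-degenerate critical points into which the critical points of $f$ on the manifold $V_i$ split. This number is $\mu^T(f_{\vert V_i})$, because the Milnor number is the local degree of the gradient \cite[Section 7 and Appendix B]{Milnor}.
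\end{proof}

The same partition gives the formula for an arbitrary fibre and with weights, which is Proposition 5.7 of \cite{DG}. A function $\alpha : X \to \mathbb{Z}$ that is constant on each stratum can be written uniquely as $\alpha=\sum_j m_j {\bf 1}_{\overline{V_j}}$. Its Euler characteristics, its numbers at infinity and its normal Morse indices are
$$\chi(W,\alpha)=\sum_j m_j\, \chi_c(W \cap \overline{V_j}), \qquad {\rm B}_{f,y}^{X,\infty}(\alpha)=\sum_j m_j\, \lambda_{f,y}^{\overline{V_j},\infty},$$
$$\eta(V_i,\alpha)=\sum_{j \ \vert \ V_i \subset \overline{V_j}} m_j \Big(1-\chi\big(\mathcal{L}_{V_i}^{\overline{V_j}}\big)\Big).$$
For $a \in \mathbb{C}$, let $n_i^a$ be the number of critical points of $f_\tau$ on $V_i$ that lie near $Q \setminus X_a$.

\begin{corollary}\label{AnyFibre}
For every such $\alpha$ and every $a \in \mathbb{C}$,
$$\chi(X,\alpha)-\chi(X_a,\alpha)=\sum_{i=1}^t (-1)^{d_i} n_i^a\, \eta(V_i,\alpha)-\sum_{y \neq a} {\rm B}_{f,y}^{X,\infty}(\alpha).$$
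\end{corollary}

\begin{proof}
Both sides are linear in $\alpha$, and $F_\tau$ is also a Morsefication of $f$ on each $\overline{V_j}$. Replacing $X$ with $\overline{V_j}$, we may assume that $\alpha={\bf 1}_X$. In the previous proof, take $\Sigma$ containing $a$. By (C1) and (C2), $\chi_c(f^{-1}(A_a))=\chi(X_a)-e$, so $Y^{\rm gen} \cup f^{-1}(A_a)$ has $\chi_c=\chi(X_a)$. It remains to add (\ref{out}) and (\ref{in}) over the other points of $\Sigma$.
\end{proof}

\begin{remark}
{\rm When $X$ is equidimensional and $\alpha$ is the local Euler obstruction ${\rm Eu}_X$, the numbers $\chi(X_a,\alpha)$ and ${\rm B}_{f,y}^{X,\infty}(\alpha)$ are the global Brasselet numbers and the Brasselet numbers at infinity of \cite{DG}. In that case $\eta(V_i,\alpha)$ is $1$ on the strata of top dimension and $0$ on the others \cite{ST}, so only the Morse points on the regular part remain in the formula.}
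\end{remark}

\end{document}
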